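\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\title{Centraliser Chains in Biautomatic Groups and in Groups of
Birational Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
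\newcommand{\SL}{\operatorname{SL}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a biautomatic group with an infinite descending chain of
centralisers, each of infinite index in its predecessor. This answers a
question of Gersten and Short in the negative. We show that, by contrast,
centraliser chains in groups of algebraic transformations are controlled by
dimension. Let $X$ be a variety of dimension $d$ in characteristic zero. A
finitely generated subgroup of $\Aut(X)$ has finite centraliser dimension,
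at most $2d$ on a subgroup of finite index, and this bound is sharp. A
subgroup of $\Bir(X)$ with unique roots has centraliser dimension at most
$4d$, and a quadratic bound holds, up to powers, in the whole of $\Bir(X)$.
Hence our biautomatic group embeds in no complex Cremona group. We also
prove that $\Out(F_n)$ and the automorphism groups of finitely generated
linear groups of characteristic zero have finite centraliser dimension, and
that $\GL_n$ has centraliser dimension exactly $2n-2$.
\end{abstract}

\tableofcontents

\section{Preliminaries}

This section fixes terminology, describes the questions to be considered
and lists the results that we quote. Let $G$ be a group and write $C(S)$
for the centraliser of a subset $S$ of $G$. The group $G$ satisfies the
{\em minimal condition on centralisers}, min-c, if it has no infinite
strictly descending chain of centralisers. Its {\em centraliser dimension}
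$\cdim(G)$ is the supremum of the lengths $m$ of chains of centralisers
\[
C_0>C_1>\cdots >C_m.
\]
Finite centraliser dimension implies min-c, but not conversely. We say that
$G$ has {\em unique roots} if $g^n=h^n$, with $n\neq 0$, implies $g=h$.

An account of the classes of groups known to have finite centraliser
dimension is given by Duncan, Kazachkov and Remeslennikov in
\cite[Section 3.1]{DKR1}. They include hyperbolic groups and linear groups,
the bound recorded there for linear groups of degree $n$ being $n^2-1$. We
are concerned with two larger classes.

The first is the class of biautomatic groups, which contains the hyperbolic
groups. Gersten and Short \cite{GS} proved that the centraliser of a finite
subset of a biautomatic group is biautomatic, and asked whether biautomatic
groups satisfy min-c. In \cite{DKR1} it is asked whether they have finite
centraliser dimension. Theorem \ref{thm:biaut} answers both questions in
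the negative. It does not settle the related question of whether Abelian
subgroups of biautomatic groups are finitely generated.

The second class consists of groups of algebraic transformations. By a {\em
variety} we mean an irreducible variety of positive dimension over an
algebraically closed field of characteristic zero. We write $\Aut(X)$ and
$\Bir(X)$ for the groups of automorphisms and of birational transformations
of a variety $X$; so $\Bir(\PP^d)$ is the {\em Cremona group} of rank $d$.
Bass and Lubotzky \cite{BL} showed that finitely generated subgroups of
$\Aut(X)$ share with linear groups the properties of being residually
finite and virtually torsion-free. Theorem \ref{thm:aut} adds finite
centraliser dimension to this list and Theorem \ref{thm:bir} gives a
version for $\Bir(X)$.

The method applies to automorphism groups of groups as well. Here uniform
bounds are known for chains of fixed subgroups of free groups \cite{MV},
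and for chains of fixed subgroups and of McCool groups of toral relatively
hyperbolic groups \cite{GL}. Centralisers in $\Out(F_n)$ are studied in
\cite{Gue,AGHW}. We bound all chains of centralisers in $\Out(F_n)$
(Corollary \ref{cor:out}) and all chains of fixed subgroups in any finitely
generated linear group of characteristic zero (Corollary \ref{cor:hol}).

We use several established techniques. Reduction to the stabiliser of a
point over a finite field comes from \cite{BL}. The $p$-adic interpolation
of iterates is due to Bell \cite{Bell} and Poonen \cite{Poo}. The resulting
vector fields were used to study group actions by Cantat and Xie \cite{CX}
and by Abboud \cite{Abb}. Birational maps are treated as partial
permutations of the points over a finite field in \cite{Cor} and \cite{CX}.
In the latter paper a finite orbit is obtained from an expansion property
of the group. We have no such hypothesis, and Lemma \ref{lem:loops} takes
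its place.

The following results will be used without proof.
\begin{enumerate}[(A)]
\item\label{f:cassels} (Cassels \cite{Cas}.) A finitely generated integral
domain of characteristic zero embeds in $\ZZ_p$, for infinitely many primes
$p$.
\item\label{f:lw} (Lang and Weil \cite{LW}.) If $Y$ is a scheme of finite
type and dimension $e$ over $\FF_p$ then $|Y(\FF_q)|=O(q^e)$, as $q$ runs
through the powers of $p$. If $Y$ is geometrically irreducible then
$|Y(\FF_q)|/q^e\to 1$.
\item\label{f:hor} (Horowitz \cite{Hor1,Hor2}.) Let $n\ge 3$. The ring of
functions on $\Hom(F_n,\SL_2(\CC))$ generated by the traces of elements of
$F_n$ is finitely generated, and $\Out(F_n)$ acts faithfully on it.
\item\label{f:gue} (Guerch \cite{Gue}.) The kernel $\IA_n(3)$ of the map
$\Out(F_n)\to\GL_n(\FF_3)$ has unique roots.
\item\label{f:nr} (Niblo and Reeves \cite{NR}.) The fundamental group of a
finite non-positively curved cube complex is biautomatic.
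\end{enumerate}

\section{Ladders}

\subsection{Ladders and Centraliser Dimension}

We shall work with elements which witness that a chain of centralisers is
strictly descending, rather than with the chain itself.

\begin{defn}
A {\em ladder} of length $m$ in a group $G$ is a sequence of pairs
$(g_1,h_1),\ldots,(g_m,h_m)$ of elements of $G$ such that
\[
[g_i,h_j]=1 \textrm{ for } i<j \quad\textrm{and}\quad
[g_i,h_i]\neq 1 \textrm{ for all } i.
\]
The ladder is {\em strong} if $[g_i^k,h_i^l]\neq 1$, for all $i$ and all
non-zero integers $k$ and $l$. Infinite ladders are defined in the same
way. We denote by $\sdim(G)$ the supremum of the lengths of strong ladders
in $G$.
\end{defn}

A subsequence of a ladder is a ladder. The next lemma gives a second way of
making new ladders from old.

\begin{lem}\label{lem:modify}
Let $(g_i,h_i)_{i=1}^m$ be a ladder and let $T\subseteq\{1,\ldots,m\}$.
Suppose that for each $t\in T$ we are given elements
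\[
\gamma_t=\alpha_t\, g_t^{k_t}\beta_t \quad\textrm{and}\quad
\eta_t=\alpha'_t\, h_t^{l_t}\beta'_t,
\]
where $\alpha_t,\beta_t\in\la g_i:i<t\ra$,
$\alpha'_t,\beta'_t\in\la h_j:j>t\ra$ and $[g_t^{k_t},h_t^{l_t}]\neq 1$.
Then $(\gamma_t,\eta_t)_{t\in T}$ is a ladder.
\end{lem}
\begin{proof}
We have $\gamma_s\in\la g_i:i\le s\ra$ and $\eta_t\in\la h_j:j\ge t\ra$, so
these elements commute when $s<t$. Both $\alpha_t$ and $\beta_t$ commute
with $\eta_t$. Thus if $\gamma_t$ commuted with $\eta_t$ then so would
$g_t^{k_t}$. Since $g_t$ commutes with $\alpha'_t$ and $\beta'_t$, this
would give $[g_t^{k_t},h_t^{l_t}]=1$.
\end{proof}

The first three parts of the following lemma are known (see \cite{DKR1});
the proofs are short enough to include.

\begin{lem}\label{lem:basic}
Let $G$ be a group and $H$ a subgroup of $G$.
\begin{enumerate}
\item\label{it:ladder} $\cdim(G)$ is the supremum of the lengths of ladders
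in $G$. In particular $\sdim(G)\le\cdim(G)$ and $\cdim(H)\le\cdim(G)$.
\item\label{it:prod} If $G=G_1\times G_2$ then
$\cdim(G)\le\cdim(G_1)+\cdim(G_2)$.
\item\label{it:index} If $H$ has finite index $k$ then
$\cdim(G)\le k^2(\cdim(H)+2)$.
\item\label{it:sindex} If $H$ has finite index then $\sdim(G)=\sdim(H)$.
\item\label{it:roots} If $G$ has unique roots then every ladder in $G$ is
strong.
\end{enumerate}
\end{lem}
\begin{proof}
Given a ladder put $C_0=G$ and $C_i=C(g_1,\ldots,g_i)$. Then
$h_i\in C_{i-1}\setminus C_i$. Conversely, given
$C(S_0)>\cdots>C(S_m)$, choose $h_i\in C(S_{i-1})\setminus C(S_i)$ and then
$g_i\in S_i$ which does not commute with $h_i$. If $i<j$ then
$h_j\in C(S_i)$, so we have a ladder. This proves \ref{it:ladder}. For
\ref{it:prod}, sort the pairs of a ladder according to a coordinate in
which $[g_i,h_i]$ is non-trivial, and project.

For \ref{it:index}, a ladder of length $m$ has a subsequence, of length
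$r\ge m/k^2$, in which all the $g_i$ lie in one right coset of $H$ and all
the $h_i$ lie in one right coset of $H$. Renumber this subsequence. By
Lemma \ref{lem:modify} the pairs $(g_ig_1^{-1},h_ih_r^{-1})$, $1<i<r$, form
a ladder in $H$. For \ref{it:sindex}, replace each element of a strong
ladder by a positive power which lies in $H$.

Finally, if $G$ has unique roots, $k\neq 0$ and $u$ commutes with $g^k$
then $(u^{-1}gu)^k=g^k$, so $u$ commutes with $g$. Two applications of this
remark give \ref{it:roots}.
\end{proof}

\subsection{Ladders of Matrices}

The commutators of a ladder form a triangular array. Our upper bounds come
from converting this array into a triangular matrix which, for other
reasons, has small rank. We begin with the linear case.

\begin{prop}\label{prop:gl}
For every field $K$ and every $n\ge 2$ we have $\cdim(\GL_n(K))=2n-2$.
Moreover the image of $\SL_n(\ZZ)$ in $\PGL_n(\QQ)$ contains a strong
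ladder of length $2n-2$.
\end{prop}
\begin{proof}
For the upper bound we may assume that $K$ is infinite. Let $V=K^n$ and let
$(g_i,h_i)_{i=1}^m$ be a ladder. For $v\in V$ and $\varphi\in V^*$ put
$\omega(g,h)=\varphi((gh-hg)v)$. Each $\omega(g_i,h_i)$ is a non-zero
polynomial in $(v,\varphi)$, so we may fix $v$ and $\varphi$ for which none
of them vanishes. Then $(\omega(g_i,h_j))$ is a triangular matrix of rank
$m$.

The map $g\mapsto(gv,\varphi\circ g)$ takes its values in the hyperplane
\[
W=\{(u,\psi)\in V\oplus V^*:\varphi(u)=\psi(v)\},
\]
and $\omega$ is the pull-back of the alternating form
$((u,\psi),(u',\psi'))\mapsto\psi(u')-\psi'(u)$ on $W$. As $\dim W=2n-1$ is
odd this form has rank at most $2n-2$. Hence $m\le 2n-2$.

For the lower bound let $E_{ab}$, $a\neq b$, be the elementary matrix with
entry $1$ in position $(a,b)$. The matrices $E_{ab}$ and $E_{ce}$ commute
if and only if $b\neq c$ and $e\neq a$. If $n=2$ take the ladder
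$(E_{12},E_{21}),(E_{21},E_{12})$. If $n\ge 3$ choose, for each
$b\in\{2,\ldots,n\}$, an element $b'\neq b$ of the same set. The $n-1$
pairs $(E_{1b},E_{bb'})$, followed by the $n-1$ pairs $(E_{bb'},E_{1b})$,
form a ladder. Over $\ZZ$ the commutator $[E_{1b}^k,E_{bb'}^l]$ equals
$E_{1b'}^{kl}$ and, when $n=2$, the commutator $[E_{12}^k,E_{21}^l]$ has
trace $2+k^2l^2$. Neither is scalar if $kl\neq 0$, and the last statement
follows.
\end{proof}

\subsection{Ladders of $p$-adic Automorphisms}\label{sec:padic}

Let $p$ be an odd prime, let $q$ be a power of $p$ and let $\cO$ be the
ring of integers of the unramified extension of $\QQ_p$ with residue field
$\FF_q$. Put
\[
A=\cO[[x_1,\ldots,x_d]]\quad\textrm{and}\quad\fm=(p,x_1,\ldots,x_d).
\]
Let $\Aut_{\cO}(A)$ be the group of $\cO$-algebra automorphisms of $A$ and
let $N$ be the kernel of its action on $A/\fm^2$. The latter ring has
$q^{d+2}$ elements, so $N$ has finite index.

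\begin{prop}\label{prop:local}
We have $\cdim(N)\le 2d$ and $\sdim(\Aut_{\cO}(A))\le 2d$.
\end{prop}

To prove this we pass from automorphisms to derivations. Let
$B=\cO\la y_1,\ldots,y_d\ra$ be the $p$-adic completion of
$\cO[y_1,\ldots,y_d]$. This is an integral domain. Every $\cO$-linear map
$B\to B$ is $p$-adically continuous. Therefore $\cO$-algebra endomorphisms
of $B$ are determined by their values on the $y_k$, and every
$\cO$-derivation $D$ of $B$ has the form $\sum_k D(y_k)\partial_k$, where
$\partial_k=\partial/\partial y_k$. The following lemma is a form of the
interpolation theorem of \cite{Bell,Poo}; compare \cite{CX}.

\begin{lem}\label{lem:log}
There is a map $\sigma\mapsto D_\sigma$, from $N$ to the $\cO$-derivations
of $B$, such that $\sigma$ and $\tau$ commute if and only if $D_\sigma$ and
$D_\tau$ commute.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:local}, given Lemma
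\ref{lem:log}]
Take a ladder of length $m$ in $N$ and let $(D_i,D'_i)_{i=1}^m$ be the
corresponding derivations. Put $L_{ij}=D_iD'_j-D'_jD_i$. Then $L_{ij}=0$
for $i<j$, while $L_{ii}$ is a non-zero derivation and so is non-zero on
some $y_k$. Since $\cO$ is an infinite domain there is a linear form
$f=\sum_k c_ky_k$, with $c_k\in\cO$, such that $L_{ii}(f)\neq 0$ for all
$i$. The matrix $(L_{ij}(f))$ is then triangular, of rank $m$ over the
field of fractions of $B$. On the other hand
\[
L_{ij}(f)=\sum_{k=1}^d D_i(y_k)\cdot\partial_k(D'_jf)
-\sum_{k=1}^d\partial_k(D_if)\cdot D'_j(y_k),
\]
which expresses it as the product of an $m\times 2d$ matrix and a
$2d\times m$ matrix. Hence $m\le 2d$. The second statement now follows from
Lemma \ref{lem:basic}.\ref{it:sindex}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:log}]
Embed $A$ in $B$ by setting $x_k=py_k$; then $\fm^r\subseteq p^rB$ for all
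$r$. If $\sigma\in N$ then $\sigma(x_k)=x_k+u_k$, with
$u_k\in\fm^2\subseteq p^2B$. The substitution $y_k\mapsto y_k+u_k/p$
defines an $\cO$-algebra endomorphism $\tilde\sigma$ of $B$. It agrees with
$\sigma$ on the $x_k$ and so, by continuity, on $A$. It is the only
$\cO$-algebra endomorphism of $B$ which extends $\sigma$. Hence
$\sigma\mapsto\tilde\sigma$ is injective and multiplicative.

The ring $E=\End_{\cO}(B)$ of $\cO$-linear maps is $p$-adically complete
and torsion-free. As $\tilde\sigma$ induces the identity on $B/pB$ we have
$\tilde\sigma\in 1+pE$. Since $p$ is odd the usual power series define
mutually inverse maps $\log:1+pE\to pE$ and $\exp:pE\to 1+pE$. Put
$D_\sigma=\log\tilde\sigma$. Each of $D_\sigma$ and $\tilde\sigma$ is a
limit of polynomials in the other, which gives the statement about
commutation.

From $\tilde\sigma^{p^r}=\exp(p^rD_\sigma)$ we see that
$\tilde\sigma^{p^r}\to 1$ and that
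$\Delta_r=(\tilde\sigma^{p^r}-1)/p^r\to D_\sigma$, as $r\to\infty$. Passing
to the limit in the identity
\[
\Delta_r(ff')=\Delta_r(f)\,\tilde\sigma^{p^r}(f')+f\,\Delta_r(f')
\]
shows that $D_\sigma$ is a derivation.
\end{proof}

\section{Automorphisms and Birational Transformations}

\subsection{Reduction Modulo a Prime}\label{sec:model}

Let $X$ be a variety of dimension $d$ over the field $K$ and let $G$ be the
subgroup of $\Bir(X)$ generated by $f_1,\ldots,f_r$. The smooth locus of
$X$ is invariant under $\Aut(X)$ and birational to $X$, so we assume that
$X$ is smooth. Represent $f_i$ by an isomorphism $U_i\to V_i$ between dense
open subsets of $X$, taking $U_i=V_i=X$ if $f_i$ is an automorphism.

These data are defined over a finitely generated subring $S$ of $K$. After
enlarging $S$ we obtain, by the usual spreading out, a smooth separated
$S$-scheme $\cX$ of finite type whose fibres are geometrically irreducible
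of dimension $d$, together with $S$-isomorphisms $f_i:\cU_i\to\cV_i$
between open subschemes which meet every fibre. If $f_i$ is an automorphism
we may take $\cU_i=\cV_i=\cX$. Using (\ref{f:cassels}), fix an embedding of
$S$ in $\ZZ_p$, with $p$ odd.

For a power $q$ of $p$ let $\cO$, $A$, $\fm$ and $N$ be as in Section
\ref{sec:padic}, and extend scalars from $S$ to $\cO$. Whether or not a
word in the $f_i$ is the identity is unaffected by extension of the field
of fractions of $S$. Thus $G$ acts faithfully on the function field of the
integral scheme $\cX_{\cO}$.

Given $z\in\cX(\FF_q)$, let $G_z$ be the subgroup of those elements of $G$
which are represented by an $\cO$-isomorphism, fixing $z$, between open
neighbourhoods of $z$ in $\cX_{\cO}$. This group acts faithfully on the
local ring at $z$, and so on its completion. By smoothness the completion
is isomorphic to $A$. We may therefore regard $G_z$ as a subgroup of
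$\Aut_{\cO}(A)$.

\subsection{Groups of Automorphisms}

\begin{thm}\label{thm:aut}
Let $X$ be a variety of dimension $d$ and let $G$ be a finitely generated
subgroup of $\Aut(X)$. Then $G$ has finite centraliser dimension and has a
subgroup of finite index with centraliser dimension at most $2d$.
Consequently $\sdim(\Aut(X))\le 2d$. For $X=\PP^d$ neither bound can be
lowered.
\end{thm}
\begin{proof}
Apply the construction of Section \ref{sec:model} and, by (\ref{f:lw}),
choose $q$ so that $\cX(\FF_q)$ contains a point $z$. The group $G$ acts on
$\cX_{\cO}$ and so permutes the finite set $\cX(\FF_q)$. Therefore $G_z$,
and also $G_z\cap N$, have finite index in $G$. The first statement follows
from Proposition \ref{prop:local} and Lemma \ref{lem:basic}.\ref{it:index}.
A finite ladder lies in a finitely generated subgroup, so the second
follows from Lemma \ref{lem:basic}.\ref{it:sindex}. By Proposition
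\ref{prop:gl} the image of $\SL_{d+1}(\ZZ)$ in $\Aut(\PP^d)$, and hence
each of its subgroups of finite index, contains a strong ladder of length
$2d$.
\end{proof}

\begin{exam}\label{ex:infinite}
Finite generation cannot be omitted. In $\Aut(\CC^2)$ let
\[
g_i(x,y)=(x,y+x^{2^{m-i}})\quad\textrm{and}\quad h_j(x,y)=(\zeta_jx,y),
\]
where $1\le i,j\le m$ and $\zeta_j$ is a root of unity of order
$2^{m-j+1}$. Then $g_i$ and $h_j$ commute if and only if $i<j$. Thus
$\Aut(\CC^2)$, and so also the plane Cremona group, has infinite
centraliser dimension.
\end{exam}

There is however no need for finite generation when all the automorphisms
are defined over $\ZZ$.

\begin{prop}\label{prop:ring}
Let $R$ be a finitely generated commutative ring which is reduced and has
torsion-free additive group. Then $\Aut(R)$ has finite centraliser
dimension. If $R$ is a domain, whose field of fractions has transcendence
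degree $d$ over $\QQ$, then $\Aut(R)$ has a subgroup of finite index with
centraliser dimension at most $2d$.
\end{prop}
\begin{proof}
Suppose first that $R$ is a domain. By generic smoothness there is a
maximal ideal $\fn$, with finite residue field $\FF_q$ of odd
characteristic, at which $R$ is smooth over $\ZZ$. By Cohen's structure
theorem the $\fn$-adic completion of $R$ is isomorphic to $A$, and $R$
embeds in it. Only finitely many maximal ideals of $R$ have index $q$.
Hence the automorphisms which preserve $\fn$ and act trivially on $R/\fn^2$
form a subgroup $H$ of finite index. Elements of $H$ extend continuously to
$A$. They fix the roots of unity of order dividing $q-1$, as these are
distinct modulo $\fm$, and so they fix $\cO$ pointwise. Thus $H$ embeds in
$N$ and $\cdim(H)\le 2d$.

In general $R$ has finitely many minimal primes $\fp_i$. Their intersection
is zero and each $R/\fp_i$ has characteristic zero. The automorphisms which
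preserve every $\fp_i$ form a subgroup of finite index which embeds in
$\prod_i\Aut(R/\fp_i)$. Now apply Lemma \ref{lem:basic}.
\end{proof}

For a set $S$ of automorphisms of a group $G$ let $\Fix(S)$ be the subgroup
of elements fixed by all members of $S$.

\begin{cor}\label{cor:hol}
Let $G$ be a finitely generated subgroup of $\GL_n(K)$, where $K$ is a
field of characteristic zero. Then $G\rtimes\Aut(G)$, and in particular
$\Aut(G)$, has finite centraliser dimension. Moreover there is a bound,
depending only on $G$, on the length of a chain
$\Fix(S_0)>\cdots>\Fix(S_m)$.
\end{cor}
\begin{proof}
The affine scheme $\Hom(G,\GL_n)\times\mathbb{A}^n$ is of finite type over
$\ZZ$. The group $G\rtimes\Aut(G)$ acts on it by
\[
g\cdot(\rho,v)=(\rho,\rho(g)v)\quad\textrm{and}\quad
\alpha\cdot(\rho,v)=(\rho\circ\alpha^{-1},v).
\]
Taking $\rho$ to be the given embedding we see that the action on
$K$-points is faithful. Let $R$ be the quotient of the coordinate ring of
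the scheme by the intersection of the kernels of all its homomorphisms to
$K$. Then $R$ satisfies the hypotheses of Proposition \ref{prop:ring} and
$G\rtimes\Aut(G)$ acts faithfully on $R$. This proves the first statement.

Given a chain of fixed subgroups choose
$h_i\in\Fix(S_{i-1})\setminus\Fix(S_i)$ and $\alpha_i\in S_i$ with
$\alpha_i(h_i)\neq h_i$. The pairs $(\alpha_i,h_i)$ form a ladder in
$G\rtimes\Aut(G)$, so the second statement follows from the first.
\end{proof}

\begin{cor}\label{cor:out}
The groups $\Aut(F_n)$ and $\Out(F_n)$ have finite centraliser dimension.
For $n\ge 3$,
\[
4n-8\le\cdim(\IA_n(3))\le 6n-6.
\]
\end{cor}
\begin{proof}
Corollary \ref{cor:hol} applies to $\Aut(F_n)$, and $\Out(F_n)$ is linear
for $n\le 2$. Let $n\ge 3$. The ring in (\ref{f:hor}) is a domain. Its
transcendence degree is $3n-3$, the dimension of the $\SL_2$ character
variety of $F_n$. By Proposition \ref{prop:ring} and Lemma \ref{lem:basic}
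the group $\Out(F_n)$ has finite centraliser dimension and
$\sdim(\Out(F_n))\le 6n-6$. By (\ref{f:gue}) and the same lemma,
$\cdim(\IA_n(3))=\sdim(\Out(F_n))$.

Let $e_1,\ldots,e_n$ be a basis of $F_n$. The automorphisms which fix
$e_1,e_2$ and send $e_k$ to $u_ke_kv_k$, where $u_k,v_k\in\la e_1,e_2\ra$,
for $k\ge 3$, form a direct product of $2n-4$ free groups of rank two. This
product embeds in $\Out(F_n)$. A free group $\la a,b\ra$ has the strong
ladder $(a,b),(b,a)$, and concatenating one such ladder from each factor
gives the lower bound.
\end{proof}

\subsection{Groups of Birational Transformations}

In view of Example \ref{ex:infinite}, a bound for the whole of $\Bir(X)$
cannot apply to all ladders. It does apply to the strong ones.

\begin{thm}\label{thm:bir}
Let $X$ be a variety of dimension $d$.
\begin{enumerate}
\item\label{it:bir1} Every strong ladder in $\Bir(X)$ has length at most
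$2d^2+6d$.
\item\label{it:bir2} Every subgroup of $\Bir(X)$ with unique roots has
centraliser dimension at most $4d$.
\end{enumerate}
\end{thm}

The argument of Theorem \ref{thm:aut} breaks down here, since the orbit of
$z$ may run into a point of indeterminacy and so there is no reason for
$G_z$ to have finite index. We show instead that all but a bounded number
of the pairs of a ladder can be moved into $G_z$.

\begin{lem}\label{lem:loops}
Let $(g_i,h_i)_{i=1}^m$ be a strong ladder in $\Bir(X)$ and apply the
construction of Section \ref{sec:model} to the group $G$ generated by its
$2m$ elements.
\begin{enumerate}
\item\label{it:loop1} For some $q$ and some $z\in\cX(\FF_q)$ the group
$G_z\cap N$ contains a ladder of length at least $m-2d(d+2)$.
\item\label{it:loop2} For some $q$ and some $z\in\cX(\FF_q)$ the group
$G_z$ contains a ladder of length at least $m-2d$.
\end{enumerate}
\end{lem}

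\begin{proof}[Proof of Theorem \ref{thm:bir}, given Lemma \ref{lem:loops}]
For a strong ladder of length $m$, the first part of the lemma and
Proposition \ref{prop:local} give $m-2d(d+2)\le 2d$. This is
\ref{it:bir1}.

Now let $H$ be a subgroup with unique roots which contains a ladder of
length $m$. This ladder is strong, by Lemma \ref{lem:basic}.\ref{it:roots},
so we obtain a ladder of length at least $m-2d$ in $G_z$. As $G_z\le H$ the
new ladder is also strong. As $G_z\le\Aut_{\cO}(A)$, Proposition
\ref{prop:local} gives $m-2d\le 2d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loops}]
We prove both parts together. For \ref{it:loop1} put $\bar A=A/\fm^2$ and
$\delta=d(d+2)$. For \ref{it:loop2} put $\bar A=A/\fm=\FF_q$ and
$\delta=d$. Let $P_z$ be the kernel of the action of $G_z$ on $\bar A$; so
$P_z$ is $G_z\cap N$ in the first case and $G_z$ in the second. We may
assume that $m>2\delta$.

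Since $\cX_{\cO}$ is smooth of relative dimension $d$, each point of
$\cX(\FF_q)$ has exactly $|\fm/\fm^2|^d=q^{d(d+1)}$ lifts to an
$\cO$-morphism $\Spec(A/\fm^2)\to\cX_{\cO}$. From (\ref{f:lw}) it follows
that in both cases
\begin{equation}\label{eq:states}
|\cX(\bar A)|=O(q^\delta).
\end{equation}
Here and below $q\to\infty$, while $p$, $\cX$ and the ladder are fixed.

Call a positive word $w$ in the generators {\em admissible} at
$z\in\cX(\FF_q)$ if, when its letters are applied to $z$ in turn from right
to left, each letter $f_i$ is applied to a point of $\cU_i$. In this case
$w$ is represented by an $\cO$-isomorphism from a neighbourhood of $z$ to a
neighbourhood of $w(z)$. By (\ref{f:lw}) there is a constant $c$ such that
at most $cq^{d-1}$ points of $\cX(\FF_q)$ lie outside $\bigcap_i\cU_i$.
Each letter acts as an injective partial map of $\cX(\FF_q)$. Therefore a
word of length $\ell$ is admissible at all but at most $\ell cq^{d-1}$
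points.

Put $s=\delta+1$, fix $\theta$ with $\delta/s<\theta<1$ and let
$L=\lfloor q^\theta\rfloor$. For each subset $I=\{i_1<\cdots<i_s\}$ of
$\{1,\ldots,m\}$ consider the two families of $L^s$ words
\[
W_I=\{g_{i_s}^{n_s}\cdots g_{i_1}^{n_1}:0\le n_k<L\}
\quad\textrm{and}\quad
W'_I=\{h_{i_1}^{n_1}\cdots h_{i_s}^{n_s}:0\le n_k<L\}.
\]
These words have length at most $sL$ and $|\cX(\FF_q)|/q^d\to 1$. So, for
each family, the proportion of its words which are not admissible at $z$
has average $O(L/q)=o(1)$ over $z\in\cX(\FF_q)$. The number of families
does not depend on $q$. Hence, for large $q$, there is a point $z$ at which
at least half the words of every family are admissible. Since
$s\theta>\delta$ we may also assume, by \eqref{eq:states}, that
$L^s/2>|\cX(\bar A)|$. Fix such $q$ and $z$, and let
$\iota:\Spec\bar A\to\cX_{\cO}$ be the natural morphism at $z$.

Call $t\in\{1,\ldots,m\}$ {\em left good} if $P_z$ contains an element
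$\alpha g_t^k\beta$, with $k\neq 0$ and $\alpha,\beta\in\la g_i:i<t\ra$.
Call $t$ {\em right good} if $P_z$ contains an element
$\alpha'h_t^l\beta'$, with $l\neq 0$ and
$\alpha',\beta'\in\la h_j:j>t\ra$.

Each admissible word $w$ gives a point $w\circ\iota$ of $\cX(\bar A)$. By
the choice of $q$ and $z$, every family $W_I$ contains distinct admissible
words $w$ and $\hat w$ such that $w\circ\iota=\hat w\circ\iota$. Then
$\hat w^{-1}w\in P_z$. Let $n_k$ and $\hat n_k$ be the exponents in $w$ and
$\hat w$, and let $e$ be the largest index with $n_e\neq\hat n_e$. The
factors with larger index cancel, leaving
\[
\hat w^{-1}w=
\bigl(g_{i_{e-1}}^{\hat n_{e-1}}\cdots g_{i_1}^{\hat n_1}\bigr)^{-1}\,
g_{i_e}^{\,n_e-\hat n_e}\,
\bigl(g_{i_{e-1}}^{n_{e-1}}\cdots g_{i_1}^{n_1}\bigr).
\]
Thus $i_e$ is left good. We have shown that every set of $\delta+1$ indices
contains a left good one, so at most $\delta$ indices are not left good.
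The same argument applied to the families $W'_I$, using the smallest index
at which the exponents differ, shows that at most $\delta$ indices are not
right good.

The set $T$ of indices which are both left and right good therefore has at
least $m-2\delta$ elements. As the original ladder is strong, Lemma
\ref{lem:modify} gives a ladder in $P_z$ indexed by $T$.
\end{proof}

The theorem restricts subgroups in a way which cannot be seen from the
ranks of their Abelian subgroups. Let $G(\Gamma)$ be the free partially
commutative (right-angled Artin) group of a finite graph $\Gamma$. Call a
set of vertices {\em closed} if it is the intersection of a family of
closed neighbourhoods of vertices, the empty family being allowed.

\begin{cor}
If $G(\Gamma)$ embeds in $\Bir(X)$, where $X$ has dimension $d$, then the
lattice of closed sets of $\Gamma$ has height at most $4d$. For each $d$
there is a bipartite graph $\Gamma$, with $8d+2$ vertices, such that
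$G(\Gamma)$ embeds in $\Bir(X)$ for no variety $X$ of dimension at most
$d$.
\end{cor}
\begin{proof}
The group $G(\Gamma)$ is residually torsion-free nilpotent \cite{DK}, so
has unique roots. Its centraliser dimension equals the height of the
lattice of closed sets \cite{DKR2,DKR3}. This gives the first statement.
For the second take vertices $g_i$ and $h_i$, for $1\le i\le 4d+1$, and
join $g_i$ to $h_j$ when $i<j$. The vertices then form a ladder of length
$4d+1$.
\end{proof}

We do not claim that the bounds of Theorem \ref{thm:bir} are sharp. Nor do
we know whether every finitely generated subgroup of $\Bir(X)$ has finite
centraliser dimension.

\section{Centraliser Chains in Biautomatic Groups}

We now turn to the questions of \cite{GS} and \cite{DKR1}. Let $H$ be the
group with generators $t$, $a_x$ and $b_y$, where $x,y\in\FF_3$, and
relations
\begin{equation}\label{eq:H}
b_ya_x=a_{x+y}b_{x-y}\quad\textrm{and}\quad b_yt=tb_y,
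\quad\textrm{for all } x,y\in\FF_3.
\end{equation}
Write $a=a_1$ and $b=b_0$, and let
\begin{equation}\label{eq:G}
G=\la H,s\mid sa=as,\ st=ts\ra.
\end{equation}

\begin{thm}\label{thm:biaut}
The groups $H$ and $G$ are fundamental groups of finite non-positively
curved square complexes, and so are torsion-free and biautomatic. Moreover
the following hold.
\begin{enumerate}
\item\label{it:H} The group $H$ acts freely and cocompactly on a product of
two trees and does not satisfy min-c.
\item\label{it:G} The group $G$ contains an infinite strong ladder. It has
a chain of centralisers $C_0>C_1>\cdots$ in which every $C_i$ has infinite
index in $C_{i-1}$.
\item\label{it:noembed} No subgroup of finite index in $G$ embeds in
$\Bir(X)$, for any variety $X$.
\end{enumerate}
\end{thm}

The first nine relations of \eqref{eq:H} describe a bireversible automaton
of the affine kind studied in \cite{BDR,SS}. They provide an anti-torus in
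the sense of Wise \cite{Wise}. Attaching further squares to a complex with
an anti-torus, in order to exploit its unbounded periods, is also an idea
of Wise, who obtained groups that are not residually finite. Shepherd
\cite{She} used it to obtain a cubulation with no factor system. As regards
\ref{it:noembed}, finitely presented groups which embed in no Cremona group
have previously been found by means of the word problem \cite{Cor} and of
finite subgroups \cite{Pop}. Neither obstruction applies to $G$.

The proof rests on two lemmas. Call $a_0,a_1,a_2,t$ the {\em horizontal}
generators and $b_0,b_1,b_2,s$ the {\em vertical} generators.

\begin{lem}\label{lem:npc}
The presentation complexes of $H$ and $G$ are non-positively curved square
complexes, and the universal cover of the first is a product of two trees.
The horizontal generators freely generate a free subgroup of $H$.
\end{lem}
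\begin{proof}
Each relator is a square whose sides are alternately horizontal and
vertical, so the link of the unique vertex is bipartite. Consider the
square $b_ya_x=a_{x'}b_{y'}$, where $x'=x+y$ and $y'=x-y$. Its four corners
join the initial end of $a_{x'}$ to the initial end of $b_y$, the initial
end of $a_x$ to the terminal end of $b_y$, the terminal end of $a_{x'}$ to
the initial end of $b_{y'}$, and the terminal end of $a_x$ to the terminal
end of $b_{y'}$. As $(x,y)$ runs over $\FF_3^2$, each of
\[
(x',y),\quad(x,y),\quad(x',y')\quad\textrm{and}\quad(x,y')
\]
runs over $\FF_3^2$ exactly once. So each end of each $a_x$ is joined
exactly once to each end of each $b_y$. The relation $b_yt=tb_y$ joins each
end of $t$ once to each end of $b_y$. Thus for $H$ the link is the complete
bipartite graph $K_{8,6}$, and the universal cover is a product of two
trees (see \cite{Wise}). For $G$ we add the two ends of $s$ and join each
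of them once to each end of $a$ and of $t$.

Both links are bipartite and have no multiple edges, so they have girth at
least four, as required. No two horizontal ends are adjacent. Therefore the
horizontal edges form a locally convex bouquet of circles, whose
fundamental group injects.
\end{proof}

\begin{lem}\label{lem:period}
Let $n\ge 1$, $j\ge 0$ and $k\neq 0$, and put $g=a^nta^{-n}$. If
$n\le 3^j$ then $b^{3^j}$ commutes with $g$. If $n>3^j$ then
$b^{3^j}g^kb^{-3^j}$ does not belong to the subgroup $\la a,t\ra$ of $H$.
\end{lem}
\begin{proof}
To a positive word $w=a_{x_0}\cdots a_{x_{n-1}}$ associate the element
$P(w)=\sum_r x_rT^r$ of $\FF_3[T]/(T^n)$. This is a bijection between such
words and elements of the ring. Moving $b$ through $w$ by means of
\eqref{eq:H} gives
\[
bw=w'b_{y_n},\quad\textrm{where } w'=a_{x_0+y_0}\cdots a_{x_{n-1}+y_{n-1}},
\]
$y_0=0$ and $y_{r+1}=x_r-y_r$. The recurrence says that
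$Y=\sum_{r<n}y_rT^r$ satisfies $(1+T)Y=TP(w)$. Hence
\[
P(w')=P(w)+Y=U\,P(w),\quad\textrm{where } U=1+\frac{T}{1+T}.
\]
By induction, for $M\ge 1$ we have $b^Ma^n=w_Mv_M$, where $v_M$ is a word
in the $b_y$ and $w_M$ is the positive word with $P(w_M)=U^MP(a^n)$. As $t$
commutes with $v_M$,
\begin{equation}\label{eq:conj}
b^Mg^kb^{-M}=w_M\,t^k\,w_M^{-1}.
\end{equation}

Now $P(a^n)=1+T+\cdots+T^{n-1}$ is a unit, so $w_M=a^n$ if and only if
$U^M=1$. Take $M=3^j$. In characteristic three
\[
U^{3^j}-1=\frac{T^{3^j}}{(1+T)^{3^j}},
\]
which is zero if and only if $n\le 3^j$. In that case \eqref{eq:conj} shows
that $b^M$ commutes with $g$. Otherwise $w_M$ involves $a_0$ or $a_2$. The
right hand side of \eqref{eq:conj} is then a reduced word in the horizontal
generators which involves $a_0$ or $a_2$. By Lemma \ref{lem:npc} it does
not lie in $\la a,t\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biaut}]
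The opening statement, and the action of $H$ on a product of trees, follow
from Lemma \ref{lem:npc} and (\ref{f:nr}). For $i\ge 1$ put
\[
g_i=a^{3^{i+1}}\,t\,a^{-3^{i+1}}\quad\textrm{and}\quad\beta_i=b^{3^i}.
\]
By Lemma \ref{lem:period}, $g_i$ commutes with $\beta_j$ if and only if
$i<j$. So the centralisers in $H$ of the sets $\{g_1,\ldots,g_i\}$ form an
infinite strictly descending chain. This proves \ref{it:H}.

The group $G$ is the HNN extension of $H$ in which the stable letter $s$
centralises $\la a,t\ra$. Put $h_j=s\beta_j$. Every $g_i$ lies in
$\la a,t\ra$, so $g_i$ commutes with $h_j$ when $i<j$. Let $k\neq 0$ and
$l\ge 1$, and put $u=\beta_ig_i^k\beta_i^{-1}$. Then
\[
h_i^l\,g_i^k\,h_i^{-l}\,g_i^{-k}
=(s\beta_i)^{l-1}\,s\,u\,s^{-1}\,(\beta_i^{-1}s^{-1})^{l-1}\,g_i^{-k}.
\]
The only consecutive occurrences of the stable letter with opposite signs
are those on either side of $u$, and $u\notin\la a,t\ra$, by Lemma
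\ref{lem:period}. By Britton's lemma the element displayed is non-trivial.
Thus $(g_i,h_i)_{i\ge 1}$ is a strong ladder. If $C_0=G$ and
$C_i=C(g_1,\ldots,g_i)$ then $h_i\in C_{i-1}$, while no non-zero power of
$h_i$ lies in $C_i$. This proves \ref{it:G}.

By Lemma \ref{lem:basic}.\ref{it:sindex} every subgroup of finite index in
$G$ contains strong ladders of all finite lengths. So \ref{it:noembed}
follows from Theorem \ref{thm:bir}.
\end{proof}

\end{document}
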